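\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\barlp}{\overline{\Delta}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Mean curvature of polyharmonic submanifolds]{A universal mean curvature bound for polyharmonic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $k$-harmonic submanifold carries a function which dominates $|\bH|^2$ and satisfies a second order inequality of Keller--Osserman type. Consequently $|\bH|^2\le C(k)\Lambda$ on a complete $k$-harmonic submanifold of a complete manifold with curvature bounded by $\Lambda$, provided that $\int^\infty r\,dr/\log\Vol(B_r)=\infty$. The constant is independent of dimension and codimension, and neither the mean curvature nor the scalar curvature is assumed constant. Under the same volume condition, $k$-harmonic submanifolds of Euclidean space and triharmonic submanifolds of dimension at least two of hyperbolic space are minimal. The Euclidean result also holds in Hilbert space, where a complete triharmonic surface with nonzero constant mean curvature shows that the volume condition is essentially sharp.
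\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\phi:(M,g)\to(N,\bar g)$ be a smooth map with tension field $\tau$, and let $\barlp$ be the nonnegative rough Laplacian of $\phi^{-1}TN$. The map is called \emph{$k$-harmonic} if it is critical for the $k$-energy, where
\begin{equation*}
E_{2s}(\phi)=\frac12\int_M|\barlp^{s-1}\tau|^2v_g,\qquad
E_{2s+1}(\phi)=\frac12\int_M|\nabla\barlp^{s-1}\tau|^2v_g .
\end{equation*}
For an isometric immersion of $M^n$ we have $\tau=n\bH$, with $\bH$ the mean curvature vector, and we speak of a $k$-harmonic submanifold. It is \emph{proper} if it is not minimal. The cases $k=2$ and $k=3$ are called biharmonic and triharmonic.

B.-Y. Chen \cite{Chen} conjectured that Euclidean space contains no proper biharmonic submanifold. This is now known for hypersurfaces, see \cite{FHY}. Maeta \cite{Maeta} extended the conjecture to all $k$. Very recently, Fu--Luo--Yang \cite{FLY} disproved the extension for every $k\ge3$. Their examples are incomplete cones and cylinders over them, and their paper leaves the complete case open.

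For $k=2$, global results such as those of Akutagawa--Maeta \cite{AM} and Luo \cite{Luo} rest on one inequality: in Euclidean space, $-\Delta|\bH|^2\ge 2n|\bH|^4$, where $\Delta=-\operatorname{div}\nabla$. For $k\ge3$ the equation has order $2k-2$ in $\bH$ and gives no such inequality. Maeta--Nakauchi--Urakawa \cite{MNU} and Nakauchi--Urakawa \cite{NU} obtained minimality by assuming instead that certain energies are finite. Most other results concern hypersurfaces of constant mean curvature (CMC). Montaldo--Oniciuc--Ratto \cite{MOR} proved that a CMC $k$-harmonic hypersurface with constant scalar curvature is minimal in $\mathbb R^{n+1}$ and $\mathbb H^{n+1}$, and satisfies
\begin{equation}\label{eq-MOR}
|\bH|^2\le k-1
\end{equation}
in $\mathbb S^{n+1}$, with equality for $\mathbb S^n(1/\sqrt k)$. Chen--Guan \cite{CG} found the optimal bound for the non-umbilical ones. They also showed that for $k=3$ the scalar curvature of a proper CMC hypersurface is automatically constant if there are at most three distinct principal curvatures. Fu--Yang \cite{FY} removed this restriction in the sphere and in hyperbolic space.

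In this paper we show that a bound of the form \eqref{eq-MOR} is a general property of $k$-harmonic submanifolds. We say that $N$ has \emph{curvature bounded by $\Lambda$} if $|\bar R(X,Y)Z|\le\Lambda|X||Y||Z|$. Manifolds are connected, $r$ denotes the distance on $M$ from a fixed point, and $B_r$ the geodesic balls about that point.

\begin{thm}\label{thm1}
Let $k\ge3$, let $N$ be a complete manifold with curvature bounded by $\Lambda\ge0$, and let $\phi:M^n\to N$ be a complete $k$-harmonic submanifold. Assume one of the following:
\begin{enumerate}[(i)]
\item for every compact set $K\subset N$,
\begin{equation}\label{eq-V}
\int_1^\infty\frac{r\,dr}{\log\big(2+\Vol(B_r\cap\phi^{-1}(K))\big)}=\infty;
\end{equation}
\item the scalar curvature of $M$ is at least $-A(1+r^2)$ for some constant $A$;
\item $M$ is a CMC hypersurface.
\end{enumerate}
Then, with a constant $C(k)$ depending only on $k$,
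\begin{equation*}
|\bH|^2\le C(k)\Lambda,\qquad |\barlp^j\bH|\le C(k)\,n^j\Lambda^{j+1/2}\quad(1\le j\le k-2).
\end{equation*}
\end{thm}

Condition (i) holds if $M$ is closed, and more generally if $\Vol(B_r)\le\exp(Ar^2\log r)$ for large $r$. The theorem comes from the following local statement, which extends the basic inequality of the biharmonic theory to all orders.

\begin{thm}\label{thm2}
For each $k\ge3$ there are positive constants $c,C,p$ with the following property. Every $k$-harmonic submanifold $M^n$ of a manifold with curvature bounded by $\Lambda$ carries a continuous function $w\ge0$, smooth where it is positive, such that
\begin{equation*}
c\,w\le\sum_{j=0}^{k-2}\big|n^{-j}\barlp^j\bH\big|^{2/(2j+1)}\le C\,w
\end{equation*}
and
\begin{equation*}
-\Delta(w^p)\ge c\,n\,w^{p+1}\quad\text{on }\{w>C\Lambda\}.
\end{equation*}
\end{thm}

Taking $\Lambda=0$ and $\Lambda=1$ in Theorem \ref{thm1}, we obtain

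\begin{cor}\label{cor1}
A complete $k$-harmonic submanifold of Euclidean space which satisfies (i) or (ii) is minimal.
\end{cor}

\begin{cor}\label{cor2}
Every closed $k$-harmonic submanifold of a unit sphere, of any dimension and codimension, satisfies $|\bH|^2\le C(k)$.
\end{cor}

For CMC hypersurfaces we can also bound the squared norm $S$ of the second fundamental form, and hence the scalar curvature, for every $k$.

\begin{thm}\label{thm3}
Let $M^n$ be a complete proper CMC $k$-harmonic $(k\ge3)$ hypersurface in a complete manifold with curvature bounded by $\Lambda$. Then $S\le C(k)\,n\Lambda$.
\end{thm}

When $k=3$, the bound improves to a vanishing theorem in hyperbolic space.

\begin{thm}\label{thm4}
Let $M^n$ $(n\ge2)$ be a complete triharmonic submanifold of a hyperbolic space, of any codimension. If $M$ satisfies (i) or (ii), then $M$ is minimal.
\end{thm}

Our argument does not involve the codimension. It shows that a complete $k$-harmonic submanifold of the Hilbert space $\ell^2$ with $\Vol(B_r)\le\exp(Ar^2\log r)$ is minimal (Remark \ref{rem-Hilbert}). In this generality the power of the logarithm cannot be raised, even for CMC triharmonic surfaces.

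\begin{thm}\label{thm5}
For every $\varepsilon>0$ there is a complete bounded immersed disc in $\ell^2$ which is triharmonic (hence $k$-harmonic for all $k\ge3$), has constant $|\bH|>0$, and satisfies $\Vol(B_r)\le\exp\big(Ar^2(\log r)^{1+\varepsilon}\big)$ for some $A$ and all large $r$.
\end{thm}

\begin{rem}
Completeness cannot be dropped from Theorem \ref{thm1}, by the cones of \cite{FLY}. The sphere $\mathbb S^n(1/\sqrt k)$ shows that $C(k)\ge k-1$; we do not determine the best constant. We also do not decide whether Corollary \ref{cor1} holds for all complete submanifolds. By Theorem \ref{thm5}, a proof of that would have to use the finiteness of the codimension.
\end{rem}

In Sect.~\ref{sect:2} we normalize the $k$-harmonic equation and prove two Liouville lemmas. Sect.~\ref{sect:3} contains the construction of $w$, which is the main new step, and the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorems \ref{thm3} and \ref{thm4} are proved in Sect.~\ref{sect:4}, and Theorem \ref{thm5} in Sect.~\ref{sect:5}.

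\section{Preliminaries and notations}\label{sect:2}

\subsection{The $k$-harmonic equation}
Let $\phi:(M^n,g)\to N$ be an isometric immersion and $\{e_i\}$ a local $g$-orthonormal frame, identified with its image under $d\phi$. The Euler--Lagrange equation of $E_k$ (see \cite{Maeta,MOR}) can be written, for even and odd $k$ alike, as
\begin{equation}\label{eq-EL}
\barlp^{k-1}\tau=\sum_i\bar R(\barlp^{k-2}\tau,e_i)e_i
+\sum_{a+b=k-3}\sum_i\bar R(\nabla_{e_i}\barlp^a\tau,\barlp^b\tau)e_i ,
\end{equation}
where $a,b\ge0$ and $\nabla$ is the induced connection of $\phi^{-1}TN$.

To keep the constants independent of $n$, in Sects.~\ref{sect:2}--\ref{sect:4} gradients, distances and volumes on $M$ refer to the metric $ng$. This does not affect conditions (i) and (ii). We write $L$ for the Laplacian of $ng$ with the analysts' sign. Thus $L=-\Delta/n$ on functions, and for a section $T$,
\begin{equation*}
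LT=-\frac1n\barlp T,\qquad |\nabla T|^2=\frac1n\sum_i|\nabla_{e_i}T|^2,\qquad
\frac12L|T|^2=|\nabla T|^2+\la T,LT\ra .
\end{equation*}

Put $T_j=L^j\bH$, so that $\barlp^j\tau=(-1)^jn^{j+1}T_j$. Since $\sum_i|\nabla_{e_i}T|\le n|\nabla T|$, equation \eqref{eq-EL} gives
\begin{equation}\label{eq-top}
|T_{k-1}|\le\Lambda\Big(|T_{k-2}|+\sum_{a+b=k-3}|\nabla T_a||T_b|\Big).
\end{equation}
Differentiating $\la\bH,e_i\ra=0$ we get $\sum_i\la\nabla_{e_i}\bH,e_i\ra=-n|\bH|^2$, and therefore
\begin{equation}\label{eq-bottom}
|T_0|^2\le|\nabla T_0|.
\end{equation}
Finally, a smooth function $\eta$ on $N$ satisfies
\begin{equation}\label{eq-comp}
|\nabla(\eta\circ\phi)|\le|d\eta|,\qquad |L(\eta\circ\phi)|\le|\Hess\eta|+|d\eta||\bH|.
\end{equation}

\subsection{Two Liouville lemmas}
The first lemma combines the estimate of Keller \cite{Keller} and Osserman \cite{Osserman} with Grigor'yan's uniqueness argument for the heat equation \cite[Sect.~9]{Grigoryan}. Closely related statements are due to Pigola--Rigoli--Setti \cite{PRS}. We include a proof of the version that we need.

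\begin{lem}\label{lem1}
Let $M$ be complete, and let $a\ge0$, $\alpha>0$, $\beta\ge1$. Let $u\ge0$ be continuous on $M$ and smooth on $\Omega=\{u>a\}$, with
\begin{equation*}
L\log u\ge\alpha u-\beta|\nabla\log u|^2\quad\text{on }\Omega .
\end{equation*}
If $\int_1^\infty r\,dr/\log(2+\Vol(\Omega\cap B_r))=\infty$, then $u\le a$.
\end{lem}

\begin{proof}
Put $\gamma=\alpha\beta$ and $\sigma=1/\beta$. Then $U=u^\beta$ satisfies $LU\ge\gamma U^{1+\sigma}$ on $\Omega$. Fix $b>a^\beta$ and let $\psi=(U-b)_+$, a locally Lipschitz function supported in $\Omega$. We must show that $\psi=0$.

Let $q=1+2/\sigma$, and let $\eta$ be a $1$-Lipschitz cutoff equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$. Testing against $\psi\eta^{2q}$ gives
\begin{equation*}
\gamma\int\psi^{2+\sigma}\eta^{2q}\le q^2\int\psi^2\eta^{2q-2}
\le q^2\Big(\int\psi^{2+\sigma}\eta^{2q}\Big)^{\frac2{2+\sigma}}\Vol(\Omega\cap B_{r+1})^{\frac\sigma{2+\sigma}} .
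\end{equation*}
Hence $\int_{B_r}\psi^2$ is at most a constant multiple of $\Vol(\Omega\cap B_{r+1})$. So there is a positive nondecreasing function $f$ with
\begin{equation}\label{eq-f}
\int_{B_r}\psi^2\le e^{f(r)},\qquad\int_1^\infty\frac{r\,dr}{f(r)}=\infty .
\end{equation}

Let $y(t)=(\gamma\sigma t)^{-1/\sigma}$ and $\zeta(\cdot,t)=(\psi-y(t))_+$. On a compact set $\zeta$ vanishes for small $t$, and we put $\zeta(\cdot,0)=0$. Where $\zeta>0$,
\begin{equation*}
\partial_t\zeta=\gamma y^{1+\sigma}\le\gamma\psi^{1+\sigma}\le L\zeta .
\end{equation*}
Suppose that $0\le t_1<t_2$ and $t_2-t_1\le R^2/(8f(4R))$. On $M\times[t_1,t_2]$ the function
\begin{equation*}
\xi=-\frac{(r-R)_+^2}{4(2t_2-t_1-t)}
\end{equation*}
satisfies $\partial_t\xi+|\nabla\xi|^2\le0$, and $\xi\le-f(4R)$ outside $B_{2R}$. Now let $\eta$ be a cutoff equal to $1$ on $B_{2R}$ and to $0$ outside $B_{4R}$, with $|\nabla\eta|\le1/(2R)$. Integration by parts and Young's inequality give
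\begin{equation*}
\frac d{dt}\int\zeta^2\eta^2e^\xi
\le\int\zeta^2\big(\eta^2(\partial_t\xi+|\nabla\xi|^2)+4|\nabla\eta|^2\big)e^\xi\le\frac1{R^2}.
\end{equation*}
Consequently
\begin{equation}\label{eq-step}
\int_{B_R}\zeta(\cdot,t_2)^2\le\int_{B_{4R}}\zeta(\cdot,t_1)^2+\frac{t_2-t_1}{R^2}.
\end{equation}
For $R_i=4^iR$ the series $\sum R_i^2/f(4R_i)$ diverges by \eqref{eq-f}. Starting at any time $t$ and applying \eqref{eq-step} with the radii $R_0,R_1,\dots$, we therefore reach time $0$ in finitely many steps. This gives $\int_{B_R}\zeta(\cdot,t)^2\le t/R^2$. Letting $R\to\infty$ we get $\psi\le y(t)$, and letting $t\to\infty$ we get $\psi=0$.
\end{proof}

\begin{lem}\label{lem2}
Let $N$ be complete with bounded curvature, and let $M$ be a complete submanifold satisfying (i). Let $w\ge0$ be continuous, and smooth where it is positive. Suppose that, for constants $a\ge0$, $A,\alpha>0$ and $\beta\ge1$, we have $|\bH|^2\le Aw$ and
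\begin{equation*}
L\log w\ge\alpha w-\beta|\nabla\log w|^2\quad\text{on }\{w>a\}.
\end{equation*}
Then $w\le a$.
\end{lem}

\begin{proof}
Fix $x\in M$ and $a'>a$. A complete manifold with bounded curvature has a smooth proper nonnegative function with bounded gradient and Hessian \cite{Tam}. Hence, for every $\delta>0$, there is $\eta\in C_c^\infty(N)$ with $0\le\eta\le1$, $\eta(\phi(x))=1$, $|d\eta|\le\delta$ and $|\Hess\eta|\le\delta^2$. We write $\eta$ also for $\eta\circ\phi$, and put $u=\eta^2w$. On $\{u>a'\}$, \eqref{eq-comp} gives
\begin{equation*}
L\log u\ge\alpha w-2\beta|\nabla\log u|^2-(8\beta+4)\frac{\delta^2}{\eta^2}-\frac{2\delta|\bH|}{\eta}.
\end{equation*}
On this set $\eta^{-2}\le w/a'$. If $\delta$ is small, the last two terms are therefore together at most $\alpha w/2$ in absolute value, so that $L\log u\ge\frac\alpha2u-2\beta|\nabla\log u|^2$. Since $\{u>a'\}\subset\phi^{-1}(\operatorname{supp}\eta)$, Lemma \ref{lem1} applies and gives $w(x)=u(x)\le a'$.
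\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sect:3}

\subsection{A second order inequality}
We assemble $T_0,\dots,T_{k-2}$ into the Taylor polynomial of the heat flow of $\bH$, and define $1/w$ as the time at which a weighted norm of this polynomial reaches a fixed level. Implicit definitions of this kind appear in Korobov's work on control systems \cite{Korobov}. The weight is chosen so that the first order terms give a positive quantity up to one boundary term. That term contains only $|\bH|^2$, and it is controlled by \eqref{eq-bottom}.

\begin{lem}\label{lem3}
Let $m\ge1$ and $\Lambda\ge0$. Let $T_0,\dots,T_{m+1}$ be sections of a Riemannian vector bundle $E\to M$ with a metric connection, such that $LT_j=T_{j+1}$ for $0\le j\le m$, and
\begin{align}
|T_0|^2&\le|\nabla T_0|+\Lambda,\label{eq-a}\\
|T_{m+1}|&\le\Lambda\Big(|T_m|+\sum_{a+b=m-1}|\nabla T_a||T_b|\Big).\label{eq-b}
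\end{align}
Then there is a continuous function $w\ge0$, smooth where it is positive, such that
\begin{gather}
c\,w\le\sum_{j=0}^m|T_j|^{2/(2j+1)}\le C\,w,\label{eq-equiv}\\
L\log w\ge c\,w-C|\nabla\log w|^2\quad\text{on }\{w>C\Lambda\}.\label{eq-KO}
\end{gather}
Here and in the proof, $c$ and $C$ denote positive constants depending only on $m$.
\end{lem}

\begin{proof}
\emph{Step 1: a bundle of polynomials.}
Consider the bundle of polynomials $Y(s)=\sum_{j=0}^ms^jY_j/j!$ with coefficients $Y_j\in E$, equipped with the induced connection and the inner product
\begin{equation*}
(Y,Y')=\int_0^1(1-s)\la Y(s),Y'(s)\ra\,ds .
\end{equation*}
Since the real polynomials of degree at most $m$ form a finite dimensional space, there is $\kappa=\kappa(m)>0$ with
\begin{equation}\label{eq-norm}
\kappa\sum_j|Y_j|^2\le\|Y\|^2\le\kappa^{-1}\sum_j|Y_j|^2 .
\end{equation}
Let $D=s\partial_s+\frac12$. This is a parallel endomorphism of norm at most $C$. Integrating by parts in $s$, we find
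\begin{align}
(Y,DY)&=\frac12\int_0^1s|Y(s)|^2ds,\label{eq-D}\\
(Y,\partial_sY)&=\frac12\int_0^1|Y(s)|^2ds-\frac12|Y_0|^2\ge\frac12\|Y\|^2-\frac12|Y_0|^2.\label{eq-shift}
\end{align}
In particular $c\|Y\|^2\le(Y,DY)\le C\|Y\|^2$.

\emph{Step 2: definition of $w$.}
For $t>0$ let
\begin{equation*}
P_t=\sum_{j=0}^mt^{j+1/2}\,\frac{s^j}{j!}\,T_j .
\end{equation*}
Then
\begin{equation}\label{eq-P}
t\,\partial_tP_t=DP_t,\qquad t\,LP_t=\partial_sP_t+t^{m+3/2}\,\frac{s^m}{m!}\,T_{m+1}.
\end{equation}
Let $\mathcal U$ be the open set where $T_0,\dots,T_m$ do not all vanish. At a point of $\mathcal U$, the function $t\mapsto\|P_t\|^2$ runs from $0$ to $\infty$, and it has positive derivative by \eqref{eq-D}. So the equation
\begin{equation*}
\|P_\theta\|^2=\kappa^{-1}
\end{equation*}
defines a smooth function $\theta>0$ on $\mathcal U$. Put $w=1/\theta$ on $\mathcal U$ and $w=0$ elsewhere. By \eqref{eq-norm},
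\begin{equation}\label{eq-size}
1\le\sum_{j=0}^m\theta^{2j+1}|T_j|^2\le\kappa^{-2}\quad\text{on }\mathcal U.
\end{equation}
This gives \eqref{eq-equiv}, and hence the continuity of $w$.

\emph{Step 3: the Laplacian of $v=\log w$.}
On $\mathcal U$ put $Y=P_\theta$, $Z=(\nabla P_t)|_{t=\theta}$ and $W=(LP_t)|_{t=\theta}$. As $Y_j=e^{-(j+1/2)v}T_j$, we have
\begin{equation*}
\nabla Y=Z-dv\otimes DY,\qquad
LY=W-2DZ(\nabla v)+|\nabla v|^2D^2Y-(Lv)DY .
\end{equation*}
Since $\|Y\|$ is constant, $\|\nabla Y\|^2+(Y,LY)=0$. By Young's inequality it follows that
\begin{equation}\label{eq-main1}
(Y,DY)\,Lv\ge\frac12\|Z\|^2+(Y,W)-C|\nabla v|^2 .
\end{equation}
From \eqref{eq-P} and \eqref{eq-shift},
\begin{equation}\label{eq-main2}
\theta\,(Y,W)\ge\frac1{2\kappa}-\frac12\theta|T_0|^2-C\theta^{m+3/2}|T_{m+1}| .
\end{equation}
Let $X=\sqrt\theta\,\|Z\|$. By \eqref{eq-norm}, $\theta^{j+1}|\nabla T_j|\le X/\sqrt\kappa$ for $0\le j\le m$. Thus \eqref{eq-a} gives
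\begin{equation*}
\theta|T_0|^2\le X/\sqrt\kappa+\theta\Lambda,
\end{equation*}
while \eqref{eq-b} and \eqref{eq-size} give
\begin{align*}
\theta^{m+3/2}|T_{m+1}|
&\le\theta\Lambda\Big(\theta^{m+1/2}|T_m|+\sum_{a+b=m-1}\theta^{a+1}|\nabla T_a|\cdot\theta^{b+1/2}|T_b|\Big)\\
&\le C\theta\Lambda(1+X).
\end{align*}
We insert these into \eqref{eq-main2} and \eqref{eq-main1}, and use $X/(2\sqrt\kappa)\le X^2/4+1/(4\kappa)$:
\begin{equation*}
\theta\,(Y,DY)\,Lv\ge\frac{X^2}4+\frac1{4\kappa}-C\theta\Lambda(1+X)-C\theta|\nabla v|^2 .
\end{equation*}
If $\theta\Lambda$ is smaller than a constant depending only on $m$, the right side is at least $1/(8\kappa)-C\theta|\nabla v|^2$. Since $c\le(Y,DY)\le C$, we obtain \eqref{eq-KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq-top} and \eqref{eq-bottom}, Lemma \ref{lem3} applies to $T_j=L^j\bH$ with $m=k-2$. If $p$ is at least the constant $C$ in \eqref{eq-KO}, then on $\{w>C\Lambda\}$
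\begin{equation*}
L(w^p)=p\,w^p\big(L\log w+p|\nabla\log w|^2\big)\ge c\,p\,w^{p+1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm1} under condition (i)}
Let $w$ be the function just constructed. We have $|\bH|^2\le Cw$ by \eqref{eq-equiv}. Hence \eqref{eq-KO} and Lemma \ref{lem2} give $w\le C(k)\Lambda$. The stated bounds now follow from \eqref{eq-equiv}.

\begin{rem}\label{rem-Hilbert}
Lemma \ref{lem3} holds with the same proof when the fibre of $E$ is a Hilbert space. Let $\phi:M\to\ell^2$ be a complete isometric immersion with $\Delta^k\phi=0$, and suppose that $\int_1^\infty r\,dr/\log(2+\Vol(B_r))=\infty$. Then Lemma \ref{lem1}, applied directly to $w$ with $a=0$, gives $\bH=0$.
\end{rem}

\subsection{Proof of Theorem \ref{thm1} under conditions (ii) and (iii)}\label{sect:3.3}
We show that (i) holds. In case (iii) we may assume that $\bH\ne0$. In this subsection $A$ denotes constants which may depend on the immersion, but not on the point.

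In case (ii), the Gauss equation bounds the squared norm of the second fundamental form by $A(1+r^2+|\bH|^2)$. In case (iii), $|\bH|$ is constant and so
\begin{equation}\label{eq-S}
|\bH||T_1|\ge-\la T_1,\bH\ra=|\nabla\bH|^2=|\bH|^2S/n .
\end{equation}
Thus $S\le Aw^{3/2}$ by \eqref{eq-equiv}. In both cases the Gauss equation gives
\begin{equation}\label{eq-Ric}
\Ric\ge-A(1+r^2+w^{3/2}).
\end{equation}

We claim that $w\le A(1+r)$. The argument is the cutoff technique of Cheng--Yau \cite{CY}. Fix $x$ with $w(x)>0$, and let $y$ maximize $(1-d(x,\cdot))^4w$ on the closed unit ball about $x$. Put $w_0=w(y)$ and $R=\frac12(1-d(x,y))\in(0,\frac12]$. Then $w(x)\le16w_0R^4$, and $w\le16w_0$ on $B_R(y)$. By \eqref{eq-Ric}, $\Ric\ge-b^2$ on $B_R(y)$, where
\begin{equation*}
b=A\big(1+r(x)+w_0^{3/4}\big).
\end{equation*}

Let $\eta=1-d(y,\cdot)^2/R^2$, and let $z$ be a maximum point of $\eta^2w$ in $B_R(y)$. If $w(z)\le C\Lambda$, then $w_0\le C\Lambda$. Otherwise \eqref{eq-KO} holds at $z$. By Calabi's trick we may assume that $\eta$ is smooth at $z$, and the Laplacian comparison theorem gives $L\eta\ge-A(1+bR)/R^2$. Since $\nabla\log w=-2\nabla\eta/\eta$ at $z$, we get there
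\begin{equation*}
0\ge L\log(\eta^2w)\ge c\,w-\frac{A(1+bR)}{R^2\eta^2}.
\end{equation*}
So $w_0\le(\eta^2w)(z)\le A(1+bR)/R^2$. In either case
\begin{equation*}
w_0R^4\le A(1+bR^3)\le A\big(1+r(x)+(w_0R^4)^{3/4}\big).
\end{equation*}
Hence $w_0R^4\le A(1+r(x))$, which proves the claim.

Now \eqref{eq-Ric} gives $\Ric\ge-A(1+r^2)$. By Bishop's volume comparison, $\Vol(B_r)\le e^{A(1+r^2)}$. Thus (i) holds, and Theorem \ref{thm1} is proved.

\section{CMC hypersurfaces and submanifolds of hyperbolic space}\label{sect:4}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Sect.~\ref{sect:3.3}, $M$ satisfies (i). By Theorem \ref{thm1}, the constant $\Lambda_1=\max\{\Lambda,|\bH|^2\}$ is at most $C(k)\Lambda$. Put
\begin{equation*}
\mu=\sqrt{\Lambda_1}/|\bH|\ge1,\qquad\widetilde T_j=\mu T_j .
\end{equation*}
These sections satisfy \eqref{eq-a} and \eqref{eq-b} with $\Lambda_1$ in place of $\Lambda$. Indeed $|\widetilde T_0|^2=\Lambda_1$, and \eqref{eq-top} is preserved because $\mu\ge1$. Let $\widetilde w$ be the function given by Lemma \ref{lem3}. Then $|\bH|^2\le C\widetilde w$, and Lemma \ref{lem2} gives $\widetilde w\le C\Lambda_1$. By \eqref{eq-S} and \eqref{eq-equiv},
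\begin{equation*}
\sqrt{\Lambda_1}\,S/n\le|\widetilde T_1|\le C\Lambda_1^{3/2},
\end{equation*}
with $C$ depending only on $k$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We normalize the curvature to be $-1$, so that $\bar R(X,Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. Then \eqref{eq-EL} for $k=3$ becomes
\begin{equation*}
T_2=T_1-\frac1nT_1^\top-|\bH|^2\bH,
\end{equation*}
where $T_1^\top$ is the part of $T_1$ tangent to $M$. Consider $F=2|T_1|^2+|\bH|^4$. We have
\begin{align*}
L(2|T_1|^2)&\ge4\la T_1,T_2\ra\ge4\Big(1-\frac1n\Big)|T_1|^2-4|\bH|^2\la\bH,T_1\ra,\\
L|\bH|^4&\ge4|\bH|^2\big(\la\bH,T_1\ra+|\nabla\bH|^2\big).
\end{align*}
The mixed terms cancel. Since $n\ge2$, \eqref{eq-bottom} gives $LF\ge2|T_1|^2+4|\bH|^6$. By Theorem \ref{thm1}, $T_1$ is bounded, so $LF\ge2\alpha F^{3/2}$ for some $\alpha>0$. Hence $u=\sqrt F$ satisfies $|\bH|^2\le u$ and
\begin{equation*}
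L\log u\ge\alpha u-2|\nabla\log u|^2\quad\text{on }\{u>0\}.
\end{equation*}
Condition (i) holds either by assumption or by Sect.~\ref{sect:3.3}. Lemma \ref{lem2} with $a=0$ gives $u=0$, so $M$ is minimal.
\end{proof}

\section{A complete CMC triharmonic surface in Hilbert space}\label{sect:5}

In this section we prove Theorem \ref{thm5}. We first fix a complete metric on the disc and a vector field $\tau$ of constant length with $\Delta^2\tau=0$. We then solve $-\Delta\phi=\tau$, and choose the harmonic part of $\phi$ so that $\phi$ becomes isometric. Constants $C$ depend only on $\varepsilon$, and $[f]_m$ is the coefficient of $t^m$ in a power series $f(t)$.

\subsection{The metric}
Put
\begin{equation*}
\gamma(x)=\frac1{\log(x+20)\,\big(\log\log(x+20)\big)^{1+\varepsilon}},\qquad\beta_m=\frac{\gamma(m)}m\quad(m\ge1).
\end{equation*}
The sequence $\beta_m$ is summable, and $\beta_j\le C\beta_m$ for $j\ge m/2$. Hence there is $A>0$ with
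\begin{equation}\label{eq-conv}
\sum_{i+j=m}\beta_i\beta_j\le A\beta_m\quad\text{for all }m .
\end{equation}
On the unit disc write $t=|z|^2$ and take
\begin{equation*}
g=\lambda(t)|dz|^2,\qquad\lambda=4\sum_{m\ge1}m^2\beta_mt^{m-1}.
\end{equation*}
Since $\gamma$ is decreasing, keeping only the terms with $m\le1/(1-t)$ gives the first of the inequalities
\begin{equation*}
\frac{\gamma(1/(1-t))}{C(1-t)^2}\le\lambda\le\frac C{(1-t)^2}.
\end{equation*}
For large $s$, the disc $\{1-t>e^{-s}\}$ therefore has area at most $Ce^s$ and geodesic radius
\begin{equation*}
r\ge C^{-1}s\sqrt{\gamma(e^s)}\ge C^{-1}s^{1/2}(\log s)^{-(1+\varepsilon)/2}.
\end{equation*}
So $g$ is complete, and $\log\Vol(B_r)\le Cr^2(\log r)^{1+\varepsilon}$ for large $r$.

For functions $F,G$ of $t$ and an integer $l\ge0$, the equation $-\Delta(z^lF)=z^lG$ is equivalent to
\begin{equation}\label{eq-ODE}
tF''+(l+1)F'=\lambda G/4 .
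\end{equation}
Define power series without constant term by
\begin{equation*}
[\psi]_m=\beta_m,\qquad[\chi]_m=\frac1{m^2}\sum_{i+j=m}i^2\beta_i\beta_j,\qquad[\varphi_l]_m=\frac m{m+l}\beta_m .
\end{equation*}
All these coefficients lie between $0$ and $C\beta_m$, and by \eqref{eq-ODE}
\begin{equation*}
-\Delta\psi=1,\qquad-\Delta\chi=\psi,\qquad-\Delta(z^l\varphi_l)=z^l .
\end{equation*}

\subsection{The immersion}
Let $\delta>0$ be small. Define $b_l>0$ by
\begin{equation}\label{eq-bl}
\sum_{l\ge1}b_l^2t^l=\delta^2\big(1-(1-\psi/A)^2\big).
\end{equation}
This is possible by \eqref{eq-conv}, which gives $\delta^2\beta_l/A\le b_l^2\le2\delta^2\beta_l/A$. With real numbers $a_l,c_l$ to be chosen, put
\begin{gather*}
F_0=\delta(\psi-\chi/A),\qquad G_0=\delta(1-\psi/A),\\
F_l=a_l+b_l\varphi_l,\qquad G_l=b_l\qquad(l\ge1),
\end{gather*}
and
\begin{equation*}
\phi=\big(F_0,\ (z^lF_l)_{l\ge1},\ (c_lz^l)_{l\ge1}\big)\in\mathbb R\oplus\ell^2(\mathbb C)\oplus\ell^2(\mathbb C).
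\end{equation*}
We shall have $a_l^2+c_l^2\le C\beta_l$. Then $\phi$ is bounded and smooth, and the series below converge locally uniformly with all their derivatives. Each pair $(F_l,G_l)$ solves \eqref{eq-ODE}, so
\begin{equation*}
\tau=-\Delta\phi=\big(G_0,\ (b_lz^l)_{l\ge1},\ 0\big).
\end{equation*}
By \eqref{eq-bl}, $|\tau|=\delta$. Moreover $\Delta\tau=(\delta/A,0,0)$ is constant, so $\Delta^3\phi=0$. It remains to make $\phi$ isometric.

\emph{Choice of $a_l$.}
In polar coordinates $z=\rho e^{i\vartheta}$, the component $z^lF_l$ contributes
\begin{equation*}
t^{l-1}\big((lF_l+2tF_l')^2d\rho^2+l^2F_l^2\rho^2d\vartheta^2\big)
\end{equation*}
to the induced metric, while the components $c_lz^l$ are conformal. Hence $\phi$ is conformal if and only if
\begin{equation*}
Q=\sum_{l\ge0}t^{l+1}F_l'\,(lF_l+tF_l')
\end{equation*}
vanishes. We have $Q(0)=0$, and \eqref{eq-ODE} gives
\begin{equation*}
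Q'=\frac\lambda4\sum_{l\ge0}t^lG_l\,(lF_l+2tF_l').
\end{equation*}
So $\phi$ is conformal if we define the $a_l$ by
\begin{equation*}
\sum_{l\ge1}l\,a_lb_l\,t^l=-2tF_0'G_0-\sum_{l\ge1}b_l^2t^l(l\varphi_l+2t\varphi_l').
\end{equation*}
Here $|[tF_0']_j|\le C\delta j\beta_j$ and $0\le[l\varphi_l+2t\varphi_l']_j\le2j\beta_j$. By \eqref{eq-conv}, the coefficient of $t^m$ on the right is at most $C\delta^2m\beta_m$ in absolute value. The lower bound on $b_m$ now gives $a_m^2\le C\delta^2\beta_m$.

\emph{Choice of $c_l$.}
The induced metric is $t^{-1}\big(\Theta+\sum_{m}m^2c_m^2t^m\big)|dz|^2$, where $\Theta=\sum_{l\ge1}l^2t^lF_l^2$. By the bounds on $a_l$, $b_l$ and \eqref{eq-conv},
\begin{equation*}
|[\Theta]_m|\le C\delta^2m^2\,[\psi(1+\psi)^2]_m\le C\delta^2m^2\beta_m .
\end{equation*}
We fix $\delta$ so small that $|[\Theta]_m|\le m^2\beta_m$ for all $m$, and define $c_m>0$ by
\begin{equation*}
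m^2c_m^2=4m^2\beta_m-[\Theta]_m .
\end{equation*}
Then $c_m^2\le5\beta_m$, and the induced metric is exactly $g$. Thus $\phi$ is a complete bounded triharmonic immersion with $|\bH|=\delta/2$ and the stated volume growth. This proves Theorem \ref{thm5}.

\end{document}
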